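\documentclass[11pt, reqno, letterpaper]{amsart}

\usepackage{amssymb}
\usepackage[margin = 1in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}

\begin{document}

\title[Boundary stabilization of quasilinear Maxwell equations: a short proof]
{A short proof of boundary stabilization for quasilinear Maxwell equations}
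\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quasilinear Maxwell equations; Silver--M\"uller boundary conditions; Lyapunov functional;
global existence; exponential stability}
\subjclass[2020]{35Q61, 35L50, 35L60, 35B40}

\begin{abstract}
Pokojovy and Schnaubelt showed that small $\cH^3$-solutions of the quasilinear, nonhomogeneous, anisotropic
Maxwell system with a Silver--M\"uller boundary condition on a strictly star-shaped domain are global and decay
exponentially. We give a short proof of their theorem under the same hypotheses. It uses a single Lyapunov
functional, a quadratic form in the third time derivative of the fields. A linear curl-div inequality, which we
prove by integration by parts, shows that this functional controls the full norm of the solution.
Apart from basic facts on Sobolev spaces, only the local existence theorem is quoted.
\end{abstract}

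\maketitle

\section{Introduction}

The purpose of this note is to give a short proof that an absorbing boundary stabilizes small electromagnetic fields
in a nonlinear medium. The medium occupies a bounded domain $\Omega\subset\RR^3$ with boundary $\Gamma$ and outer unit
normal $\nu$. It is described by a permittivity $\ep$ and a permeability $\mu$, which are matrices depending on
position and on the fields, and by a boundary conductivity $\lambda$. The electric field $E$ and the magnetic field
$H$ obey
\begin{equation}\label{eq:maxwell}
\begin{aligned}
\partial_t\big(\ep(x,E)E\big)&=\curl H, & \partial_t\big(\mu(x,H)H\big)&=-\curl E, && t\ge0,\ x\in\Omega,\\
\div\big(\ep(x,E)E\big)&=0, & \div\big(\mu(x,H)H\big)&=0, && t\ge0,\ x\in\Omega,\\
H\times\nu&=-\big(\lambda(E\times\nu)\big)\times\nu, &&&& t\ge0,\ x\in\Gamma,\\
E(0)&=E^{(0)}, & H(0)&=H^{(0)}, && x\in\Omega.
\end{aligned}
\end{equation}

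We first review what is known. For linear material laws, decay has long been studied by multiplier methods, see
\cite{Ko,ELN} and the anisotropic observability estimate in \cite{El}. The quasilinear problem \eqref{eq:maxwell} is
locally well-posed in $\cH^3$ by Schnaubelt and Spitz \cite{SS}. On this basis, Pokojovy and Schnaubelt \cite{PS} proved
global existence and exponential decay for small data on strictly star-shaped domains, following the work \cite{LPS} on
interior damping. Their proof combines energy and observability inequalities for each of $\partial_t^k(E,H)$,
$0\le k\le3$, justified through the linear solution and trace theory of \cite{CE}. The spatial derivatives are then
recovered in six steps, which treat interior, tangential and normal derivatives of the nonlinear system separately.
Nutt and Schnaubelt \cite{NS} allow $\lambda$ to depend on the field, a generality that we do not pursue. They also
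use an observability estimate and a detailed regularity analysis, together with a new trace inequality.
Recently, Yang \cite{Ya} showed that for quasilinear hyperbolic systems with non-characteristic boundary, a strict
Lyapunov functional of the linearization yields nonlinear stability. As noted there, this excludes the Maxwell
system, whose boundary is characteristic.

We derive the theorem of \cite{PS} from two inequalities for \emph{time-independent} fields. The first one
(Proposition~\ref{prop:mult}) merges the energy identity and the Rellich identity into one strict dissipation
estimate. The second one (Lemma~\ref{lem:divcurl}) is a curl-div estimate for the coefficients $\ep(x,0)$ and
$\mu(x,0)$ of the zero field. It has no lower-order term, and hence the $L^2$-norm of $\partial_t^3(E,H)$ alone
controls all derivatives of a small solution up to order three. So we need only one functional, at one level of
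differentiation, and a difference quotient in time justifies the computation. Beyond the local existence theorem,
we use no linear evolution theory and no hidden trace regularity. Vector potentials, elliptic regularity theorems and
fractional Sobolev spaces are not needed either.

Several ingredients are borrowed. The multiplier is that of \cite{Ko,El,PS}, and adding a small multiple of a
multiplier to the energy is the method of \cite{KZ}. Controlling space derivatives by time derivatives is the strategy
of \cite{LPS,PS}, where the normal derivatives are also read off from curl and divergence. Doing so with the operator
frozen at zero and closing with a Lyapunov functional is the scheme of \cite{Ya}, which relies on the
Shapiro--Lopatinskii theory and on all time derivatives. The $\cH^1$-case of Lemma~\ref{lem:divcurl} is known from
\cite[Lemma~4.5.5]{CDN} and \cite[Lemma~5.1]{PS}, and \cite{LWX,MW} contain higher regularity results for the
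time-harmonic impedance problem. Our proof of the lemma adapts the classical integration by parts behind the
Gaffney--Friedrichs inequality, cf.\ \cite[Section~3.1]{Gr}, to the coupled boundary condition.

Section~\ref{sec:setting} contains the hypotheses and the theorem, and Section~\ref{sec:mult} the dissipation estimate.
In Section~\ref{sec:lyap} we prove the theorem, taking the regularity bound of Proposition~\ref{prop:reg} for granted.
This bound is deduced in Section~\ref{sec:reg} from the curl-div estimate of Section~\ref{sec:aux}.

\section{Problem Setting and Main Result}\label{sec:setting}

Let $\Gamma$ be of class $C^5$. The hypotheses are those of \cite{PS}. For some $\eta>0$ we require
\begin{equation}\label{ass:coeff}
\begin{gathered}
\ep,\mu\in C^3\big(\ol\Omega\times\RR^3,\RR^{3\times3}_{\sym}\big),\qquad
\partial_\xi\ep,\ \partial_\xi\mu\in C^3\big(\ol\Omega\times\RR^3\big),\qquad
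\lambda\in C^3\big(\Gamma,\RR^{3\times3}_{\sym}\big),\\
\ep^\D:=\partial_\xi\big(\ep(x,\xi)\xi\big)\quad\text{and}\quad
\mu^\D:=\partial_\xi\big(\mu(x,\xi)\xi\big)\quad\text{are symmetric},\\
\ep(\cdot,0)\ge2\eta I,\qquad \mu(\cdot,0)\ge2\eta I,\qquad \lambda\ge\eta I,\qquad \lambda\nu^\perp\subset\nu^\perp .
\end{gathered}
\end{equation}
Set $A_0=\diag\big(\ep(\cdot,0),\mu(\cdot,0)\big)$. We further assume that there are $x_0\in\RR^3$ and
$\ol\eta,\kappa>0$ such that $m(x)=x-x_0$ satisfies
\begin{equation}\label{ass:geom}
m\cdot\nu\ge\ol\eta\quad\text{on }\Gamma,\qquad A_0+(m\cdot\nabla)A_0\ge\kappa A_0\quad\text{on }\ol\Omega .
\end{equation}
Positive constants $c$ and $C$ depend only on $\Omega$, $x_0$, $\ep$, $\mu$ and $\lambda$.

We write $\|\cdot\|_k$ for the norm of the Sobolev space $\cH^k=\cH^k(\Omega)$ and $\la\cdot,\cdot\ra$ for the inner
product of $L^2(\Omega)$. For a pair $w=(u,v)$ of vector fields, let
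\[
Mw=(\curl v,-\curl u),\qquad \Div w=(\div u,\div v).
\]
For $k\ge1$, the closed subspace $\cH^k_b\subset\cH^k$ consists of the pairs with
$v\times\nu+(\lambda(u\times\nu))\times\nu=0$ on $\Gamma$. Since $\lambda$ preserves tangent vectors, this condition is
equivalent to
\begin{equation}\label{eq:bc}
v-(v\cdot\nu)\nu=-\lambda(u\times\nu)\qquad\text{on }\Gamma .
\end{equation}
With $U=(E,H)$, $\Phi(x,U)=\big(\ep(x,E)E,\mu(x,H)H\big)$ and $\chi=\partial_U\Phi=\diag(\ep^\D,\mu^\D)$, the system
\eqref{eq:maxwell} becomes
\begin{equation}\label{eq:system}
\partial_t\Phi(\cdot,U)=MU,\qquad \Div\Phi(\cdot,U)=0,\qquad U(t)\in\cH^1_b,\qquad U(0)=U^{(0)}.
\end{equation}
On an interval $J=[0,T)$ we use the spaces and the time-dependent norms
\[
G^k(J)=\bigcap_{i=0}^kC^i\big(J,\cH^{k-i}\big),\qquad \tn{f(t)}_k=\sum_{i=0}^k\|\partial_t^if(t)\|_{k-i}.
\]
Solutions are understood to lie in $G^3(J)$. They satisfy $\partial_t^iU(t)\in\cH^{3-i}_b$ for $i\le2$. Accordingly, a
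small $U^{(0)}\in\cH^3$ is called \emph{admissible} if $\Div\Phi(\cdot,U^{(0)})=0$ and if $U^{(0)}$ and the formal time
derivatives
\[
U^{(1)}=\chi(\cdot,U^{(0)})^{-1}MU^{(0)},\qquad
U^{(2)}=\chi(\cdot,U^{(0)})^{-1}\big(MU^{(1)}-[\partial_U\chi(\cdot,U^{(0)})U^{(1)}]\,U^{(1)}\big)
\]
belong to $\cH^1_b$.

We recall the local theory. Fix $\rho>0$ such that $\chi(x,\xi)\ge\eta I$ for $|\xi|\le\rho$. By
\cite[Theorem~6.4]{SS}, each admissible $U^{(0)}$ with $\|U^{(0)}\|_{L^\infty}<\rho$ gives rise to a solution
$U\in G^3([0,T_{\max}))$, $T_{\max}>0$, and $T_{\max}$ can only be finite if $\|U(t)\|_{L^\infty}$ does not stay away
from $\rho$ or $\|\nabla U(t)\|_{L^\infty}$ is unbounded as $t\to T_{\max}$. (The divergence condition persists
because $\Div M=0$.) Since $\cH^3\hookrightarrow C^1(\ol\Omega)$, we can fix $\delta_0\in(0,1]$ such that
$\|w\|_3\le\delta_0$ implies $\|w\|_{L^\infty}\le\rho/2$, and then
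\begin{equation}\label{eq:cont}
T_{\max}=\infty\qquad\text{if }\ \|U(t)\|_3\le\delta_0\ \text{ for all }t<T_{\max}.
\end{equation}

Next come the routine nonlinear estimates. For a solution $U$, we set
\[
y(t)=\tn{U(t)}_3,\qquad A=\chi(\cdot,U),\qquad R=\Phi(\cdot,U)-A_0U .
\]
The embeddings $\cH^2\hookrightarrow L^\infty$ and $\cH^1\hookrightarrow L^4$ and Leibniz' rule give
\begin{equation}\label{est:prod}
\tn{fg}_k\le C\,\tn f_{\max\{k,2\}}\,\tn g_k\qquad(0\le k\le3).
\end{equation}
Together with the chain rule, they show for $\psi\in C^3(\ol\Omega\times\RR^6)$ that $\psi(\cdot,U)\in G^3(J)$, with
$\tn{\psi(\cdot,U)}_3$ bounded in terms of $\psi$ as long as $y\le1$. Both
\[
\ep(x,\xi)-\ep(x,0)=\sum\nolimits_l\xi_l\int_0^1(\partial_{\xi_l}\ep)(x,s\xi)\dd s
\qquad\text{and}\qquad
\ep^\D_{jk}-\ep_{jk}=\sum\nolimits_l\xi_l\,\partial_{\xi_k}\ep_{jl}
\]
are combinations of the $\xi_l$ with $C^3$-coefficients by \eqref{ass:coeff}, and the same holds for $\mu$. Hence
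$A,R\in G^3(J)$ and
\begin{equation}\label{est:nonlin}
\tn{A-A_0}_3\le Cy,\qquad \tn R_3\le Cy^2\qquad\text{whenever }y\le1 .
\end{equation}
Finally, if $\|U^{(0)}\|_3\le\delta_0$, the equations
\[
A\partial_tU=MU,\qquad A\partial_t^2U=M\partial_tU-\partial_tA\,\partial_tU,\qquad
A\partial_t^3U=M\partial_t^2U-2\partial_tA\,\partial_t^2U-\partial_t^2A\,\partial_tU
\]
and the same embeddings successively bound $\|\partial_t^iU(0)\|_{3-i}$ for $i=1,2,3$, so that
\begin{equation}\label{est:init}
y(0)\le C_0\|U^{(0)}\|_3 .
\end{equation}

We can now state the main theorem of \cite{PS}. It is proved in Section~\ref{sec:lyap}.

\begin{thm}\label{thm:main}
Let $\Omega\subset\RR^3$ be a bounded domain with $C^5$-boundary, and assume \eqref{ass:coeff} and \eqref{ass:geom}.
There are $r,K,\omega>0$ such that for all admissible data with $\|(E^{(0)},H^{(0)})\|_3\le r$, the system
\eqref{eq:maxwell} has a unique solution $(E,H)\in G^3([0,\infty))$, and
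\[
\max_{0\le i\le3}\big\|\partial_t^i(E,H)(t)\big\|_{3-i}^2\le Ke^{-\omega t}\big\|(E^{(0)},H^{(0)})\big\|_3^2
\qquad\text{for all }t\ge0 .
\]
\end{thm}

\section{An Energy and Multiplier Estimate}\label{sec:mult}

Time plays no role in this section. Define the $6\times6$ matrix $N(x)$ by $N(a,b)=(b\times m,\,m\times a)$.
It is symmetric, since $N(a,b)\cdot(a',b')=m\cdot(a'\times b+a\times b')$.

\begin{prop}[Strict dissipation]\label{prop:mult}
There are $\sigma,\theta,c_0>0$ with the following property. If $A=\diag(\alpha,\beta)$ with
$\alpha,\beta\in C^1(\ol\Omega,\RR^{3\times3}_{\sym})$ and $\|A-A_0\|_{C^1}\le\sigma$, and if $P=I-\theta NA$, then
$S=AP$ is symmetric, $S\ge\frac\eta2I$, and
\begin{equation}\label{est:mult}
\la Mw,Pw\ra\le-c_0\|w\|_0^2+C\|w\|_0\,\|\Div(Aw)\|_0\qquad\text{for all }w\in\cH^1_b .
\end{equation}
\end{prop}

\begin{proof}
Choose $\sigma$ so small that $A\ge\eta I$ and $A+(m\cdot\nabla)A\ge\kappa\eta I$. The matrix $S=A-\theta ANA$ is
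symmetric, and $S\ge\frac\eta2I$ for small $\theta$. Let $w=(u,v)\in\cH^1_b$. The divergence theorem and \eqref{eq:bc}
yield
\begin{equation}\label{eq:energy}
\la Mw,w\ra=\int_\Omega\div(v\times u)\dd x=\int_\Gamma v\cdot(u\times\nu)\dd x\le-\eta\,\|u\times\nu\|_{L^2(\Gamma)}^2 .
\end{equation}
Next, $Mw\cdot NAw=m\cdot(\curl u\times\alpha u)+m\cdot(\curl v\times\beta v)$. From
$(\curl u\times a)_i=\sum_ja_j(\partial_ju_i-\partial_iu_j)$ and the product rule we get the Rellich identity
\[
m\cdot(\curl u\times\alpha u)=\div\Big((m\cdot u)\,\alpha u-\tfrac12(\alpha u\cdot u)\,m\Big)
+\tfrac12\big(\alpha+(m\cdot\nabla)\alpha\big)u\cdot u-(m\cdot u)\div(\alpha u).
\]
By \eqref{ass:geom} and Young's inequality, the field under the first divergence has the normal component
\[
\tfrac12(m\cdot\nu)\,\alpha u\cdot u+\alpha u\cdot\big(m\times(\nu\times u)\big)
\ge\tfrac12\ol\eta\eta\,|u|^2-C|u|\,|u\times\nu|\ge-C|u\times\nu|^2
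\]
on $\Gamma$. The same computation applies to $v$ and $\beta$, and $|v\times\nu|\le C|u\times\nu|$ on $\Gamma$.
Integration gives
\begin{equation}\label{est:rellich}
\la Mw,NAw\ra\ge\tfrac{\kappa\eta}2\|w\|_0^2-C\|w\|_0\,\|\Div(Aw)\|_0-C_1\|u\times\nu\|_{L^2(\Gamma)}^2 .
\end{equation}
(The integrated identities extend from smooth fields to $\cH^1$ by density.) Take $\theta\le\eta/C_1$ and subtract
$\theta$ times \eqref{est:rellich} from \eqref{eq:energy}.
\end{proof}

\section{Lyapunov Inequality and Proof of Theorem~\ref{thm:main}}\label{sec:lyap}

The following bound is proved in Section~\ref{sec:reg}, independently of the present section.

\begin{prop}[Regularity bound]\label{prop:reg}
There is $\delta_1\in(0,\delta_0]$ such that every solution satisfies $y(t)\le C\|\partial_t^3U(t)\|_0$ at all times
$t$ with $y(t)\le\delta_1$.
\end{prop}

It thus suffices to show decay of $\partial_t^3U$ in $L^2$.

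\begin{prop}[Decay of small solutions]\label{prop:decay}
There are $\delta\in(0,\delta_1]$, $K_1\ge1$ and $\omega>0$ such that every solution with $y\le\delta$ on some interval
$[0,T)$ satisfies $y(t)^2\le K_1e^{-\omega t}y(0)^2$ on $[0,T)$.
\end{prop}

\begin{proof}
\textit{1) The functional.} By \eqref{est:nonlin}, we have $\|A-A_0\|_{C^1}+\|\partial_tA\|_{L^\infty}\le Cy$. For
small $\delta$, Proposition~\ref{prop:mult} therefore applies to each $A(t)$ and provides matrices $P(t)$ and $S(t)$,
with $\|\partial_tS\|_{L^\infty}\le Cy$. By Proposition~\ref{prop:reg}, the continuous function
\begin{equation}\label{def:V}
V=\la S\,\partial_t^3U,\partial_t^3U\ra\qquad\text{satisfies}\qquad cy^2\le V\le Cy^2 .
\end{equation}

\textit{2) A difference quotient.} Let $W=\partial_t^2U$ and $F=\partial_tA\,\partial_tU$, so that
$\partial_t^2\Phi(\cdot,U)=AW+F$ and $\tn F_2\le Cy^2$. For $h>0$ and $0\le t<T-h$, put
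\[
D_hf(t)=\frac{f(t+h)-f(t)}h,\qquad w=D_hW,\qquad F_h=(D_hA)\,W(\cdot+h)+D_hF .
\]
Then $w\in G^1$ takes values in $\cH^1_b$, and $D_h(AW+F)=Aw+F_h$. Applying $D_h\partial_t^2$ to \eqref{eq:system}, we
obtain
\begin{equation}\label{eq:w}
\partial_t(Aw+F_h)=Mw,\qquad \Div(Aw)=-\Div F_h .
\end{equation}
As $D_hf(t)$ is the mean of $\partial_tf$ over $[t,t+h]$, we have $\tn{D_hf(t)}_k\le\max_{[t,t+h]}\tn f_{k+1}$. With
$y_h(t)=\max_{[t,t+h]}y$, the estimates \eqref{est:prod} and \eqref{est:nonlin} thus give
\begin{equation}\label{est:Fh}
\|w\|_0\le y_h,\qquad \tn{F_h}_1\le C\,\tn{D_hA}_2\,\tn{W(\cdot+h)}_1+\tn{D_hF}_1\le Cy_h^2 .
\end{equation}

\textit{3) The Lyapunov inequality.} Since $A$ and $S=AP$ are symmetric, \eqref{eq:w}, \eqref{est:mult} and
\eqref{est:Fh} imply
\begin{align*}
\frac{\D}{\D t}\la Sw,w\ra&=2\la A\partial_tw,Pw\ra+\la(\partial_tS)w,w\ra\\
&=2\la Mw,Pw\ra-2\la(\partial_tA)w+\partial_tF_h,Pw\ra+\la(\partial_tS)w,w\ra
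\le-2c_0\|w\|_0^2+Cy_h^3 .
\end{align*}
We integrate over $[s,t]\subset[0,T)$ and let $h\to0$. Uniformly on $[s,t]$, we have $w\to\partial_t^3U$ in $L^2$ and
$y_h\to y$. Using \eqref{def:V} and $y\le\delta$, we arrive at
\[
V(t)-V(s)\le\int_s^t\big(-2c_0\|\partial_t^3U\|_0^2+Cy^3\big)\dd\tau\le-(c-C\delta)\int_s^tV\dd\tau .
\]
The constants do not depend on $\delta$. Fix $\delta$ with $\omega:=c-C\delta>0$. Then the continuous function
$e^{\omega t}V(t)$ has nonpositive upper right derivatives, so it does not increase. The claim follows from
\eqref{def:V}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $r\in(0,\delta_0]$ with $K_1^{1/2}C_0r\le\delta/2$, and let $U$ be the local solution. By \eqref{est:init}, we
have $y(0)\le\delta/2$. Let $T_*\in(0,T_{\max}]$ be maximal such that $y\le\delta$ on $[0,T_*)$.
Proposition~\ref{prop:decay} and \eqref{est:init} yield
\[
y(t)^2\le K_1C_0^2e^{-\omega t}\|U^{(0)}\|_3^2\le\delta^2/4\qquad\text{for }t<T_* .
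\]
Hence $T_*=T_{\max}$ by the continuity of $y$, and $T_{\max}=\infty$ by \eqref{eq:cont}. This proves existence and decay.

If $\tilde U$ is another solution with the same data, then $d=\tilde U-U$ solves
$A\partial_td=Md+\big(A-\chi(\cdot,\tilde U)\big)\partial_t\tilde U$. On compact time intervals the last term is
bounded pointwise by a multiple of $|d|$, and $\la Md,d\ra\le0$ by \eqref{eq:energy}. Gronwall's inequality for
$\la Ad,d\ra$ gives $d=0$.
\end{proof}

\section{Auxiliary Results}\label{sec:aux}

In this section the fields are again independent of time, and $\alpha=\ep(\cdot,0)$, $\beta=\mu(\cdot,0)$. We study the
linear operator
\[
Lw=\big(Mw,\Div(A_0w)\big).
\]

\subsection{Tangential derivatives}
Extend $\nu$ to some $n\in C^3(\ol\Omega,\RR^3)$ and $\lambda$ to a symmetric, positive definite $C^3$-field on
$\ol\Omega$. Set
\[
Q=I-nn^\top,\qquad Z_i=\sum\nolimits_jQ_{ij}\partial_j,\qquad Zw=(Z_1w,Z_2w,Z_3w).
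\]
On $\Gamma$ the matrix $Q$ projects onto the tangent plane. The vector fields $Z_i$ are therefore tangent to $\Gamma$
and map $\cH^2\cap\cH^1_0$ into $\cH^1_0$.

\begin{lem}\label{lem:point}
Every $w\in\cH^1$ satisfies $|\nabla w|\le C\big(|Lw|+|Zw|+|w|\big)$ almost everywhere in $\Omega$.
\end{lem}

\begin{proof}
Let $x\in\ol\Omega$, and let $X\in\RR^{3\times3}$ satisfy $X=X^\top$, $QX=0$ and $\trace(\alpha X)=0$ at $x$. The
columns of $X=nn^\top X$ are multiples of $n$, so $X=s\,nn^\top$ with $s\in\RR$ by symmetry. Then
$s\,\alpha n\cdot n=0$, and thus $X=0$. By compactness and homogeneity,
\[
|X|\le C\big(|X-X^\top|+|QX|+|\trace(\alpha X)|\big)\qquad\text{for all }x\in\ol\Omega,\ X\in\RR^{3\times3}.
\]
For $X_{jl}=\partial_ju_l$, the right-hand side is at most $C(|\curl u|+|Zu|+|\div(\alpha u)|+|u|)$.
The field $v$ is treated in the same way.
\end{proof}

\subsection{The curl-div estimate}

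\begin{lem}\label{lem:divcurl}
For $k\in\{0,1,2\}$ and $w\in\cH^{k+1}_b$, we have $\|w\|_{k+1}\le C\|Lw\|_k$.
\end{lem}

\begin{proof}
\textit{1) The case $k=0$.} Proposition~\ref{prop:mult} with $A=A_0$ gives $\|w\|_0\le C\|Lw\|_0$. We write
$p\approx q$ if $|p-q|\le C\|w\|_1\|Lw\|_0$. In an integral that is bilinear in first derivatives of $w=(u,v)$, we may
thus, up to $\approx$, drop the terms in which a derivative falls on a coefficient. We may also replace
$\partial_ju_l$ by $\partial_lu_j$ and $\partial_jv_l$ by $\partial_lv_j$.

Let $\Lambda$ be a symmetric, positive definite $C^3$-field on $\ol\Omega$ which is given on $\Gamma$ by
$\Lambda\xi=\nu\times\lambda(\xi\times\nu)+(\xi\cdot\nu)\nu$. The boundary condition can be written in either of the
forms
\begin{equation}\label{eq:bc2}
Q\Lambda Qu=v\times\nu,\qquad Q\lambda^{-1}Qv=-u\times\nu\qquad\text{on }\Gamma .
\end{equation}
Put $B=Q\Lambda Q$ and $a=\alpha u$. Summing over repeated indices, we define
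\[
\{a,b\}=\int_\Omega\partial_ja_l\,\partial_lb_j\dd x=\int_\Omega\nabla a_l\cdot\partial_lb\dd x .
\]
Two integrations by parts show that $\{a,b\}=\int_\Omega\div a\,\div b\dd x$ for $b\in C_c^\infty(\Omega)$, and hence
for $b\in\cH^1_0$. By \eqref{eq:bc2} we may take $b=Bu-v\times n$. As $\|\div a\|_0\le\|Lw\|_0$, it follows that
$\{a,Bu\}\approx\{a,v\times n\}$. The left-hand side is coercive in the tangential derivatives:
\[
\{a,Bu\}\approx\int_\Omega\alpha_{lp}\,\partial_ju_p\,B_{jq}\,\partial_lu_q\dd x
\approx\int_\Omega\alpha_{lp}\,\partial_ju_p\,B_{jq}\,\partial_qu_l\dd x
=\int_\Omega\Lambda_{ij}\,\alpha Z_iu\cdot Z_ju\dd x\ge c\|Zu\|_0^2 .
\]
The right-hand side is negligible:
\[
\{a,v\times n\}\approx\int_\Omega\nabla a_l\cdot(\partial_lv\times n)\dd x
\approx\int_\Omega\nabla a_l\cdot(\nabla v_l\times n)\dd x
\approx\int_\Omega\nabla a_l\cdot\curl(v_ln)\dd x=0 ,
\]
where the last integral vanishes because $v_ln$ has zero tangential trace. Therefore
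$\|Zu\|_0^2\le C\|w\|_1\|Lw\|_0$. By the second equation in \eqref{eq:bc2}, the argument also applies with
$(v,-u,\beta,\lambda^{-1})$ in place of $(u,v,\alpha,\Lambda)$, and it bounds $\|Zv\|_0^2$ in the same way.
Lemma~\ref{lem:point} now yields $\|w\|_1^2\le C\|Lw\|_0^2+C\|w\|_1\|Lw\|_0$, which proves the case $k=0$.

\textit{2) Induction.} Let $k\in\{1,2\}$ and $w\in\cH^{k+1}_b$, and assume the assertion for $k-1$. In particular,
$\|w\|_k\le C\|Lw\|_k$. Define the matrix field $\Pi\in C^3(\ol\Omega,\RR^{6\times6})$ by
\[
\Pi(u,v)=\big(u,\ (v\cdot n)n-\lambda(u\times n)\big).
\]
On $\Gamma$, it projects onto the pairs satisfying \eqref{eq:bc}. Hence $w-\Pi w\in\cH^2\cap\cH^1_0$, and so
\[
w_i:=Z_iw-(Z_i\Pi)w=\Pi Z_iw+Z_i(w-\Pi w)\in\cH^k_b .
\]
The difference $Lw_i-Z_iLw$ is a first-order operator with $C^1$-coefficients applied to $w$. The induction hypothesis
for $w_i$ thus gives
\[
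\|Z_iw\|_k\le C\big(\|Lw_i\|_{k-1}+\|w\|_k\big)\le C\big(\|Lw\|_k+\|w\|_k\big)\le C\|Lw\|_k .
\]
Finally, we apply Lemma~\ref{lem:point} to $\partial^\gamma w$ for $|\gamma|=k$. The commutators of $\partial^\gamma$
with $L$ and $Z_i$ have order at most $k$ and bounded coefficients, whence
$\|w\|_{k+1}\le C\big(\|Lw\|_k+\|Zw\|_k+\|w\|_k\big)\le C\|Lw\|_k$.
\end{proof}

\section{Regularity Bound: Proof of Proposition~\ref{prop:reg}}\label{sec:reg}

Inserting $\Phi(\cdot,U)=A_0U+R$ into \eqref{eq:system} and differentiating in time, we find
\[
L\,\partial_t^iU=\big(A_0\partial_t^{i+1}U+\partial_t^{i+1}R,\ -\Div\partial_t^iR\big)\qquad(i=0,1,2).
\]
Let $y(t)\le1$. Since $\partial_t^iU(t)\in\cH^{3-i}_b$, Lemma~\ref{lem:divcurl} and \eqref{est:nonlin} imply
\[
\|\partial_t^iU(t)\|_{3-i}\le C\|\partial_t^{i+1}U(t)\|_{2-i}+Cy(t)^2\qquad(i=0,1,2).
\]
Together, these three inequalities give $y(t)\le C\|\partial_t^3U(t)\|_0+Cy(t)^2$. The last term can be absorbed if
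$y(t)\le\delta_1$ for a sufficiently small $\delta_1\in(0,\delta_0]$. \qed

\end{document}
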